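\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{qu}{Question}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1}\quad}

\title{Heegaard genus and fibering in finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heegaard splitting, finite cover, surface bundle, sweepout}

\begin{document}

\begin{abstract}
We show that for every closed, orientable, hyperbolic 3-manifold there is $c>0$ such that each cover of large degree $d$ and Heegaard genus $g\le c\log d/\log\log d$ is a surface bundle or semi-bundle with fiber of genus $O(g)$. This removes a logarithm from a theorem of Renard. The threshold is sharp: there is a hyperbolic 3-manifold with covers of Heegaard genus $O(\log d/\log\log d)$ in which every fiber has genus at least $d/\log d$. We also improve the lower bound on the genus of a strongly irreducible splitting of a cover.
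\end{abstract}

\maketitle

\section{Introduction}

Fix a closed, connected, orientable hyperbolic 3-manifold $M$ and let $N$ be a connected cover of finite degree $d$. Heegaard splittings lift, so the Heegaard genus $g$ of $N$ is at most linear in $d$. The usual reason for it to be much smaller is a fibration. Call a closed, connected, orientable surface in $N$ a {\em fiber} if it cuts $N$ into $I$-bundles. Then $N$ is either a surface bundle over the circle or a semi-bundle, the union of two twisted $I$-bundles. A fiber of genus $h$ gives $g\le 2h+1$, whatever the degree.

Lackenby \cite{La06} related the growth of Heegaard genus in covers to the virtual fibering conjecture. That conjecture is now a theorem of Agol \cite{Ag}, which however says nothing about a given cover. A quantitative problem remains: how small must $g$ be, in terms of $d$, to force a fiber of comparable genus?

For regular covers Lackenby \cite{La04} showed that $g=o(d^{1/4})$ forces fibering. Much less is known for arbitrary covers. Maher \cite{Ma} treated the case of bounded $g$. The best bound is due to Renard \cite{Re}, who showed that there is a fiber of genus at most $g$ when
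\[ g\log g\le c\log\log d. \]
Here we determine the order of growth of the threshold, which is $\log d/\log\log d$.

\begin{thm}\label{t:main}
Given $M$ there is a constant $C$ with the following property. If $N$ is a cover of $M$ of degree $d$ and Heegaard genus $g$, and
\[ d>g^{Cg}, \]
then $N$ contains a fiber of genus at most $Cg$. The normalizer of the fiber subgroup in $\pi_1M$ has index at most $g^{Cg}$.
\end{thm}

\begin{thm}\label{t:sharp}
There are a closed, orientable hyperbolic 3-manifold $M$, a constant $C$, and covers $N$ of $M$ of arbitrarily large degree $d$ such that
\[ g\le C\,\frac{\log d}{\log\log d} \]
and every fiber in $N$ has genus at least $d/\log d$.
\end{thm}

The hypothesis of (\ref{t:main}) holds when $d$ is large and $g\le c\log d/\log\log d$. A theorem of Ketover, Liokumovich and Song \cite{KLS}, which is not used for the two theorems above, sharpens the conclusion. Renard \cite{Re} obtained the following conclusions with $\log d$ in place of $d$ in the hypothesis.

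\begin{cor}\label{c:strong}
Given $M$ there is a constant $C$ with the following property. If a cover $N$ of degree $d>g^{Cg}$ has a Heegaard splitting of genus $g$, then the splitting is not strongly irreducible, and $N$ contains a fiber of genus less than $g$.
\end{cor}

The method of proof of (\ref{t:main}) comes from Bachman, Cooper and White \cite{BCW}. They turn a Heegaard splitting into a sweepout by surfaces of area $O(g)$. Continuity of the enclosed volume gives a surface that bisects an embedded ball, and an isoperimetric inequality bounds its area from below. Maher and Renard use these sweepouts to find many parallel surfaces, and apply the pigeonhole principle to their images in $M$. The number of surfaces they find depends on the diameter of $N$, and comparing diameter with volume costs the second logarithm. We apply the continuity argument to the whole of $N$ instead. The sweepout encloses every volume from $0$ to $\vol N$. In the absence of a small fiber, surfaces of area $O(g)$ enclose only $g^{Cg}$ different volumes, up to a small error.

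For (\ref{t:sharp}) we make an automorphism of a free group run a reversible computation on $m$ letters with period at least $m!$. The associated cover has a circle-valued function with level sets of genus $O(m)$. This function behaves like a fibration except during a short part of the period, where the computation creates an obstruction.

The manifold $M$ in (\ref{t:sharp}) is a surface bundle, so its covers do fiber, though only with very large genus. We do not answer the following.

\begin{qu}
Can the covers in (\ref{t:sharp}) be chosen to contain no fiber at all? Does the conclusion of (\ref{t:sharp}) hold for every $M$?
\end{qu}

\section{Sweepouts}

\subsection{Cells}
In sections 2 to 4 the manifold $M=\HH/\Gamma$ is fixed, and $N$ is a cover of degree $d$ and Heegaard genus $g$. Note that $g\ge2$. The letter $C$ denotes a constant depending only on $M$, whose value may change from line to line. Surfaces are closed, connected and orientable unless we say otherwise.

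Fix a smooth triangulation of $M$. A {\em cell} is a closed 3-cell of the dual decomposition, or a lift of one to $N$. A {\em face} is a 2-cell of this decomposition. Any union of cells is a compact 3-manifold. We take the triangulation so fine that each cell $D$ lies, together with its neighbors, in an isometrically embedded ball $B_D$. These balls are chosen in $M$ and lifted to $N$.

\medskip
\noindent{\bf Definition}\quad A {\em cellular surface} is a co-oriented surface in $N$ which is a union of faces. Its {\em weight} is the number of faces. Two cellular surfaces have the same {\em type} if there is a homeomorphism between them which preserves co-orientations and commutes with the projections to $M$.

\begin{lem}\label{l:types}
A cellular surface of weight $w$ has genus at most $Cw$. There are at most $(Cw)^{Cw}$ types of weight $w$. A cellular surface is determined by its type and the position in $N$ of one marked face.
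\end{lem}

\begin{proof}
Each face has at most $C$ sides, which bounds the Euler characteristic. The type is determined by a list of $w$ co-oriented faces of $M$ and a pairing of their sides. The last statement is uniqueness of lifts.
\end{proof}

\subsection{Cuts}
We use the following case of \cite[Theorem 2.3]{BCW}.

\begin{thm}[Bachman, Cooper and White]\label{t:bcw}
There are a surface $\Sigma$ and a continuous map $\Phi:\Sigma\times[0,1]\to N$ such that each $\Sigma_t=\Phi(\Sigma\times t)$ is piecewise smooth of area at most $\pi(4g-2)$, the sets $\Sigma_0$ and $\Sigma_1$ are graphs, and $\Phi$ has degree one relative to these graphs.
\end{thm}

\begin{pro}\label{p:cuts}
For every $v\in[0,\vol N]$ there is a union $U$ of cells such that $|\vol U-v|\le Cg$ and $\partial U$ has at most $Cg$ faces.
\end{pro}

\begin{proof}
The restriction of $\Phi$ to $\Sigma\times[0,t]$ has a degree at each point outside $\Sigma_0\cup\Sigma_t$. Let $V_t$ be the open set on which this degree is positive. Its frontier lies in $\Sigma_0\cup\Sigma_t$, and so has area at most $4\pi g$. The degree at a point outside $\Sigma_0\cup\Sigma_t$ does not change when $t$ is moved slightly. Hence $\vol V_t$ is continuous in $t$, by dominated convergence. It runs from $0$ to $\vol N$, so there is a set $V=V_t$ of volume $v$.

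Let $U$ be the union of the cells which have more than half of their volume in $V$. Let $a_D$ be the area of the frontier of $V$ in $B_D$. Each point lies in at most $C$ of the balls, so $\sum a_D\le Cg$. The relative isoperimetric inequality in a ball gives
\[ \min\{\vol(B_D\cap V),\ \vol(B_D- V)\}\le Ca_D. \]
Thus the symmetric difference of $U$ and $V$ meets $D$ in a set of volume at most $Ca_D$, and summing gives $|\vol U-v|\le Cg$. If $D$ has a face in $\partial U$, then both volumes in the display are at least half the volume of the smallest cell. Hence $a_D\ge1/C$, and there are at most $Cg$ such cells.
\end{proof}

\section{Incompressible surfaces}

We recall three standard facts.

\smallskip
\noindent(A)\quad An incompressible surface in $N$ is either a fiber or quasi-Fuchsian (Thurston, Bonahon \cite{Bo}). The group of a fiber is normal in $\pi_1N$, with quotient $\Z$ or the infinite dihedral group.

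\smallskip
\noindent(B)\quad An incompressible surface is homotopic to a least area immersion. This is an embedding or double covers an embedded one-sided surface. Disjoint, non-parallel surfaces have disjoint least area representatives \cite{SY,FHS}.

\smallskip
\noindent(C)\quad A metric of curvature at most $-1$ on a surface, possibly with cone points of angle at least $2\pi$, is bounded above by the hyperbolic metric in its conformal class \cite{Ah}.

\medskip
\noindent{\bf Definition}\quad A {\em short surface} is a $\pi_1$-injective, 1-Lipschitz map of a hyperbolic surface $R$ into $M$ or one of its covers. A subgroup $S\subset\Gamma$ {\em passes through} a point $x\in\HH$ if there is a short surface with an $S$-equivariant lift $\tilde R\to\HH$, where $S\cong\pi_1R$, whose image contains $x$.

\medskip
A $\pi_1$-injective pleated surface is short. By (C), so are least area surfaces and $\pi_1$-injective simplicial hyperbolic surfaces, once the domain is given its conformal hyperbolic metric. The next lemma is a based form of the count of surface subgroups due to Masters \cite{Mas}; see also \cite{KM}.

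\begin{lem}\label{l:short}
Let $h\ge2$.
\begin{enumerate}
\item A short surface in $N$ of genus at most $h$ has diameter at most $Ch$ and meets at most $Ch$ cells.
\item At most $h^{Ch}$ subgroups of genus at most $h$ pass through a given point $x\in\HH$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f:R\to M$ be short. The injectivity radius of $R$ is at least that of $M$. Fix $\epsilon$ much smaller than this and take a maximal $\epsilon$-separated set in $R$. It has at most $Ch$ points, since $R$ has area at most $4\pi h$. The $\epsilon$-discs about these points cover $R$, which gives (1).

For (2), choose the set to contain a root with a lift that maps to $x$. Join points at distance at most $3\epsilon$ by shortest arcs. This gives a connected graph with at most $Ch$ edges which carries $\pi_1R$. For each vertex $y$ choose a lift $\tilde y$ and an element $\gamma_y\in\Gamma$ such that $\gamma_yx$ is within $\operatorname{diam}M$ of $\tilde f(\tilde y)$. At the root take the given lift and $\gamma_y=1$.

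An edge from $y$ to $y'$ lifts to an arc from $\tilde y$ to $s\tilde y'$ for some $s\in S$. Label it by $\gamma_y^{-1}s\gamma_{y'}$. This element moves $x$ a bounded distance, so there are at most $C$ possible labels. The group $S$ consists of the products of the labels along loops at the root. It is therefore determined by the rooted labelled graph, for which there are at most $h^{Ch}$ possibilities.
\end{proof}

\begin{cor}\label{c:normalizer}
If $S$ is the group of a fiber of genus $h$ in $N$, then the normalizer of $S$ in $\Gamma$ has index at most $h^{Ch}$.
\end{cor}

\begin{proof}
The ends of $\HH/S$ are simply degenerate. Canary's filling theorem \cite{Ca} says that each point far enough out in such an end lies on a simplicial hyperbolic surface homotopic to the fiber. Since $\pi_1N/S$ acts cocompactly on $\HH/S$, every point lies on one. So $S$ passes through every point of $\HH$, and so does each conjugate of $S$. By (\ref{l:short}) there are at most $h^{Ch}$ conjugates.
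\end{proof}

An action on a tree is {\em $k$-acylindrical} if no non-trivial element fixes a segment with more than $k$ edges.

\begin{thm}[Weidmann \cite{We}]\label{t:weidmann}
Suppose that a non-cyclic, freely indecomposable group of rank $r$ acts minimally, $k$-acylindrically and without inversions on a tree. Then the quotient graph has at most $1+2k(r-1)$ vertices.
\end{thm}

\begin{pro}\label{p:access}
Suppose that $\mathcal R$ is a family of disjoint, pairwise non-parallel, incompressible surfaces in $N$, each of genus at most $h$, and that none is a fiber. Then $\mathcal R$ has at most $g\,h^{Ch}$ members.
\end{pro}

\begin{proof}
Let $T$ be the tree dual to the preimage of $\mathcal R$ in $\HH$. By (A) each component of this preimage is a plane whose limit set is a Jordan curve. Both sides of such a plane contain points arbitrarily far from it. Since $\pi_1N$ is cocompact, it follows that its action on $T$ is minimal.

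Suppose that a non-trivial element fixes a segment of $T$. Let $\tilde R_1,\dots,\tilde R_k$ be the corresponding planes, in order, with stabilizers $S_j$ and limit sets $\Lambda_j$. Name the open discs $\Delta_j^\pm$ bounded by $\Lambda_j$ so that
\[ \Delta_1^-\subset\dots\subset\Delta_k^-,\qquad \Delta_1^+\supset\dots\supset\Delta_k^+. \]
The group $H=S_1\cap S_k$ is non-trivial and lies in every $S_j$. Choose $\gamma\in H$ represented by an essential simple closed curve in the possibly non-compact surface $\tilde R_1/H$. Let $P$ be the pair of fixed points of $\gamma$. Then $P\subset\Lambda_j$ for all $j$.

\claim{1} In each surface $\tilde R_j/S_j$, the element $\gamma$ is represented by a power of a simple closed curve.

\medskip
We must show that $P$ and $sP$ are not linked in $\Lambda_j$ when $s\in S_j$ and $sP\ne P$. It suffices to join the two pairs by disjoint arcs in one of the discs $\Delta_j^\pm$. If $s\notin S_k$, then $\Delta_k^+$ and $s\Delta_k^+$ are disjoint discs in $\Delta_j^+$, and we take an arc in each. If $s\notin S_1$, we use $\Delta_1^-$ and $s\Delta_1^-$ in the same way. Otherwise $s\in H$. Then the pairs are not linked in $\Lambda_1$, by the choice of $\gamma$, so they are joined by disjoint arcs in $\Delta_1^-\subset\Delta_j^-$. This proves claim 1.

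\claim{2} If $j\ge i+2$ then $S_i\ne S_j$.

\medskip
Otherwise $\tilde R_i$ and $\tilde R_j$ project to surfaces which cobound a compact product in $\HH/S_i$. The preimage of $\mathcal R$ in this product consists of closed incompressible surfaces, and so cuts it into at least two products. Thus two consecutive pieces of $N$ cut along $\mathcal R$ are finitely covered by products, and hence are $I$-bundles \cite[Chapter 10]{He}. Neither piece is a product, because $\mathcal R$ contains no fiber and no parallel pair. So both are twisted, and their common boundary is a fiber. This contradiction proves claim 2.

\medskip
A simple closed curve in a quasi-Fuchsian surface is realized by a pleated surface \cite{CEG}. So by claim 1 every $S_j$ passes through every point on the axis of $\gamma$. Claim 2 and (\ref{l:short}) now give $k\le2h^{Ch}$.

The rank of $\pi_1N$ is at most $g$. By (\ref{t:weidmann}) the graph $T/\pi_1N$ has at most $g\,h^{Ch}$ vertices. Its first Betti number is at most $g$, so a bound of the same form holds for its edges.
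\end{proof}

\section{Proof of Theorem (\ref{t:main})}

Let $W=Cg$ be the bound on the number of faces in (\ref{p:cuts}). Let $h(w)=Cw$ be the bound on the genus in (\ref{l:types}), chosen so that $h(w)\ge2$. Chains are Lipschitz with integer coefficients, and are regarded as currents. The volume of a 3-chain is the integral of the volume form over it. Two 3-chains in $N$ with the same boundary have the same volume modulo $\vol N$.

\begin{pro}\label{p:volumes}
Suppose that $N$ has no fiber of genus at most $h(W)$. As $U$ ranges over the unions of cells with at most $W$ boundary faces, $\vol U$ takes at most $g^{Cg}$ values modulo $\vol N$.
\end{pro}

\begin{proof}
For each $w\le W$ choose a family $\mathcal R_w$ of disjoint, pairwise non-parallel, incompressible surfaces of genus at most $h(w)$, with as many members as possible. Replace each member by its least area representative, or in the one-sided case by the boundary of a thin neighborhood of it. By (B) the family is still disjoint, and by (\ref{l:short}) each member meets at most $Ch(w)$ cells.

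Every member $R$ is quasi-Fuchsian. Given a co-orientation of $R$, take the boundary surface of the convex core of $\HH/\pi_1R$ on the positive side, and let $R^*$ be its image in $N$. (If $R$ is Fuchsian, take the core itself.) This is a 2-cycle homologous to $R$.

We now give each cellular surface $Z$ of weight $w\le W$ a {\em code}. If $Z$ meets $\mathcal R_w$, its code is $Z$ itself.

Suppose instead that $Z$ lies in a component $X$ of the complement of $\mathcal R_w$. Compress $Z$ in $X$ as much as possible. The result consists of spheres, which bound balls in $X$, and incompressible surfaces of total genus at most $h(w)$. By maximality each of the latter is parallel to a member of $\mathcal R_w$. The product region contains no other member, so it lies in the closure of $X$. We obtain members $R_1,\dots,R_l$, possibly with repetitions, which we co-orient away from these product regions.

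For each type fix a model $Z_0\to M$. Let $G\subset\Gamma$ be the image of $\pi_1Z_0$, and regard $Z_0$ as lifted to $M_G=\HH/G$. An identification of $Z$ with its model gives a covering $q:M_G\to N$ which takes $Z_0$ to $Z$. The compressing discs, balls and product regions all lift to $M_G$. Therefore
\[ [Z_0]=\sum_i\epsilon_i[R_i']\quad\text{in } H_2(M_G), \]
where $\epsilon_i=\pm1$ and $R_i'$ is a homeomorphic lift of $R_i$.

The group $G$ preserves a component $\tilde X$ of the preimage of $X$ in $\HH$. The surface $R_i'$ is covered by a boundary plane of $\tilde X$, whose stabilizer $S_i\cong\pi_1R_i$ lies in $G$. The half-space beyond this plane is disjoint from its translates by elements of $G-S_i$. Hence its disc at infinity $\Delta_i$ lies in the domain of discontinuity $\Omega$ of $G$. Since $\partial\Delta_i$ is the limit set of $S_i$, the disc is a component of $\Omega$. So $E_i=\Delta_i/S_i$ is a closed component of $\Omega/G$. The code of $Z$ is its type together with the list of triples $(E_i,R_i,\epsilon_i)$.

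\claim{1} There are at most $g^{Cw}$ codes of weight $w$.

\medskip
Write $h=h(w)$, and note that $h\le Cw\le Cg$. By (\ref{p:access}) the family $\mathcal R_w$ meets at most $g\,h^{Ch}$ cells. By (\ref{l:types}) it therefore meets at most $g^{Cw}$ cellular surfaces of weight $w$.

For the other codes, there are at most $g^{Cw}$ types. The group $G$ has at most $2h$ generators. If the list is not empty then $G$ is non-elementary, and Bers' inequality \cite{Be} says that $\Omega/G$ has hyperbolic area at most $4\pi(2h-1)$. So there are at most $2h$ choices for each $E_i$. The genera $h_i$ of the $R_i$ have sum at most $h$, so there are at most $2^h$ sequences of genera. Applying (\ref{p:access}) to the members of $\mathcal R_w$ of genus $h_i$ leaves at most $2g\,h_i^{Ch_i}$ choices for the co-oriented surface $R_i$. The number of lists is thus at most
\[ 2^h(8hg)^h\,h^{Ch}\le g^{Cw}. \]
This proves claim 1.

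\claim{2} There is a 3-chain $c(Z)$ in $N$ such that the number $\vol c(Z)$ and the cycle $Z-\partial c(Z)$ depend only on the code of $Z$.

\medskip
If $Z$ meets $\mathcal R_w$, take $c(Z)=0$. Otherwise, consider the convex hull of the complement of $\Delta_i$ in the sphere at infinity. Its boundary, modulo $S_i$, gives a cycle $E_i^*$ in $M_G$ which depends only on $E_i$. This cycle is homologous to $R_i'$, and $q(E_i^*)=R_i^*$. Choose a chain $c$ in $M_G$, once for each code, with
\[ \partial c=Z_0-\sum_i\epsilon_iE_i^*. \]
Set $c(Z)=q(c)$. The covering $q$ depends on $Z$, but it preserves volume, so $\vol c(Z)=\vol c$. Also $Z-\partial c(Z)=\sum\epsilon_iR_i^*$. This proves claim 2.

\medskip
Now let $Z_1,\dots,Z_k$ be the components of $\partial U$, co-oriented outward. The boundary of the chain $U-\sum c(Z_j)$ depends only on the codes of the $Z_j$. Hence so does its volume modulo $\vol N$, and so does $\vol U$ modulo $\vol N$. The weights have sum at most $W$. By claim 1 the number of sequences of codes is at most $2^Wg^{CW}\le g^{Cg}$.
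\end{proof}

\begin{proof}[Proof of Theorem (\ref{t:main})]
Suppose that $N$ has no fiber of genus at most $h(W)\le Cg$. By (\ref{p:cuts}) and (\ref{p:volumes}), the interval $[0,\vol N]$ is covered by at most $g^{Cg}$ intervals of length $Cg$. Since $\vol N=d\vol M$, this gives $d\le g^{Cg}$ for a larger constant $C$. The statement about the normalizer is (\ref{c:normalizer}).
\end{proof}

\begin{proof}[Proof of Corollary (\ref{c:strong})]
We count translates, as Lackenby does for regular covers in \cite{La04}. Let $R$ be a least area representative of the fiber given by (\ref{t:main}), and let $\Gamma_0$ be the normalizer of its group. The projection $R\to M$ has a lift to $N$ for each coset of $\pi_1N$ in $\Gamma_0$, so it has at least $d/g^{Cg}$ lifts. Each is a least area representative of the fiber. The surface $R$ is covered by $Cg$ small discs, and distinct lifts differ at every point. Hence a given cell meets at most $Cg$ of the lifts.

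A closed minimal surface of area at most $4\pi g$ meets at most $Cg$ cells, by the monotonicity formula. It therefore meets at most $Cg^2$ of the lifts. If the constant in the hypothesis is large enough, it misses one of them.

By \cite{KLS}, a strongly irreducible Heegaard surface in $N$ is isotopic either to a minimal surface, or to the boundary of a neighborhood of a minimal one-sided Heegaard surface with a vertical tube added. In both cases there is a minimal surface whose complement consists of open handlebodies. Its area is at most $4\pi g$, by Gauss--Bonnet. Some lift of $R$ then lies in a handlebody, which is impossible because $R$ is $\pi_1$-injective.

In particular a splitting of minimal genus is irreducible and weakly reducible. By Casson and Gordon \cite{CG}, $N$ contains an incompressible surface of genus less than $g$. Its least area representative misses a lift of $R$, and by (B) the complement of that lift consists of $I$-bundles. So this surface is parallel to the fiber.
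\end{proof}

\section{Permutation actions}

In this section and the next, groups act on sets on the right. Given an automorphism $\alpha$ of a free group $F$, we write
\[ Q=\langle F,t\mid tft^{-1}=\alpha(f)\text{ for } f\in F\rangle. \]

\begin{pro}\label{p:machine}
There are a free group $F$ with a finite basis, a basis element $u$, and an automorphism $\alpha$ with the following property. For all $L,m\ge2$ there are a set $A$ of size $m+2L+10$, an integer $n\ge m!$, and an action of $Q$ on $A\times\Z$ such that:
\begin{enumerate}
\item $(a,i)t=(a,i+L)$, and the action of $t^n$ commutes with that of $Q$.
\item Each basis element other than $u$ changes $i$ by at most $1$. The element $u$ changes $i$ by at most $2L$, and fixes $(a,i)$ unless $i$ is within $3L^2$ of $nL\Z$.
\item The stabilizer of some point is not finitely generated.
\end{enumerate}
\end{pro}

The proof borrows three devices from the theory of computation: Barrington's use of commutators to test conditions \cite{Ba}, Bennett's method of computing and then erasing an auxiliary value \cite{Ben}, and the reversible walk around a tree of Lange, McKenzie and Tapp \cite{LMT}.

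\begin{proof}
Let $A=B\sqcup B'\sqcup E$, where $|B|=m$, $|B'|=2L+1$ and $E=\{*,s,s',1,\dots,6\}$. Let $\rho$ be a cyclic permutation of $B\cup B'$ in which the elements of $B'$ are consecutive.

A {\em stack} is a sequence $(b_1,\dots,b_k)$ of $k\ge0$ distinct elements of $B$. A {\em state} is a stack together with a {\em pointer} $c\in B\cup B'$. A {\em step} changes the state as follows. If $c$ lies in $B$ and is not in the stack, append it. If $c$ is the last entry of the stack, delete it. Otherwise leave the stack alone. Then replace $c$ by $c\rho$.

The stacks are the vertices of a tree, in which $(b_1,\dots,b_{k-1})$ is joined to $(b_1,\dots,b_k)$ by an edge labelled $b_k$. A step crosses the edge labelled $c$ at the current vertex, if there is one, and then advances the pointer. Embed the tree in the plane so that the labels at each vertex occur in the cyclic order $\rho$. Then the steps walk around the tree, so the states form a single cycle. Its length $n$ is at least $m!$.

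Index the states by {\em times} $j\in\Z/n$, so that at time $0$ the stack is empty and $c$ is the first element of $B'$. The times at which the stack is empty and $c\in B'$ are exactly $0,\dots,2L$.

Let $F$ have the basis
\[ x,\ e,\ \rho,\ q,\ q',\ \sigma_a\ (a\in E),\ \kappa,\ u,\ v. \]
We call all but the last three {\em registers}. At each time a register has a {\em content}, which is a permutation of $A$:
\begin{itemize}
\item The content of $e$ is the identity, that of $\rho$ is $\rho$, and that of $\sigma_a$ is the transposition $(c\ a)$.
\item The contents of $q$ and $q'$ are permutations of $B\cup B'$ which do not depend on the time. Their fixed points in $B\cup B'$ are exactly the first $L+1$ and the last $L+1$ elements of $B'$, respectively.
\item The content of $x$ is $(*\ b_1\cdots b_k)(5\ 6)^k\beta$, where $\beta$ is a fixed cyclic permutation of $B'$.
\end{itemize}
Any word in the registers then has a content. The words constructed below do not depend on $L$, $m$ or the time.

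\claim{1} Consider a condition $af=b$, where $f\in\{x,q,q'\}$ and $a,b\in\{c,*\}$, or the conjunction of two such conditions. For each even permutation $\pi$ of $E\cup\{c\}$ there is a word in the registers other than $e$ whose content is $\pi$ when the condition holds, and is the identity otherwise.

\medskip
Every permutation of $E\cup\{c\}$ is the content of a word in the $\sigma_a$. Since $f$ fixes $1,2,3,4$, we have $f^{-1}(a\ 1\ 2)f=(af\ 1\ 2)$. The commutator of this with $(b\ 3\ 4)$ is trivial if $af\ne b$. If $af=b$ it is one particular 3-cycle on $E\cup\{c\}$. Conjugating gives any 3-cycle, and taking products gives any $\pi$. For a conjunction, use the commutator of a word which yields $(*\ 1\ 2)$ on the first condition and a word which yields $(*\ 3\ 4)$ on the second. This proves claim 1.

\medskip
A step appends $c$ exactly when $cx=c$, and deletes $c$ exactly when $cx=*$. These conditions are mutually exclusive. So there is a word $w$ whose content is $(*\ c)(5\ 6)$ when one of them holds, and is the identity otherwise. The new content of $x$ is that of $xw$. Replacing $x$ by $xw$, with $c$ unchanged, exchanges the two conditions and so does not change the content of $w$.

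The stack is empty exactly when $*x=*$. Combining this with $cq=c$ gives a word $y$ whose content is $(s\ s')(5\ 6)$ at the times $0,\dots,L$, and is the identity at all other times. Using $q'$ gives a word $y'$ which does the same for the times $L,\dots,2L$. Put
\[ z=y\kappa y\kappa^{-1},\qquad z'=y'\kappa y'\kappa^{-1}. \]

Now perform the following assignments in order, evaluating each word on the current values of the generators:
\[
\begin{gathered}
v\leftarrow uvu^{-1},\qquad u\leftarrow zuz'^{-1},\\
e\leftarrow ew,\qquad x\leftarrow xe,\qquad e\leftarrow ew^{-1},\qquad \sigma_a\leftarrow\rho^{-1}\sigma_a\rho\quad(a\in E).
\end{gathered}
\]
Each one multiplies a generator on the left and right by words in the others. So the final values are the images of the basis under an automorphism $\alpha$. If $f$ is a register then $\alpha(f)$ is a word in the registers. By the remarks about $w$, its content at time $j$ is the content of $f$ at time $j+1$.

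Define permutations of $A\times\Z$ as follows. Let $t$ act as in (1). A register $f$ sends $(a,i)$ to $(af_j,i)$, where $f_j$ is its content at time $j=\lfloor i/L\rfloor$. Let $\kappa$ send $(s,i)$ to $(s,i+1)$ and fix all other points. Let $v$ act trivially, and let $u$ act as
\[ (t^{-1}zt)(t^{-2}zt^2)\cdots(t^{-L}zt^L). \]

\claim{2} This is an action of $Q$ which satisfies (1) and (2).

\medskip
The relation $tft^{-1}=\alpha(f)$ holds for the registers by the property of $\alpha$ just noted. It is clear for $\kappa$ and $v$. As permutations $y'=t^{-L}yt^L$, and so $z'=t^{-L}zt^L$. Hence $tut^{-1}=zuz'^{-1}$, which is the relation for $u$. All these permutations commute with the shift by $nL$, which gives (1).

The permutation $z$ changes $i$ by at most $2$. It fixes $(a,i)$ unless $-1\le i<(L+1)L$ modulo $nL$. This gives (2) and proves claim 2.

\medskip
It remains to prove (3). If $0\le i$ and $i+1<(L+1)L$, then $z$ sends $(s',i)$ to $(s',i+1)$. It follows that the $k$th factor of $u$ sends $(s',L^2+k-1)$ to $(s',L^2+k)$. Thus $u$ and $t$ both send $(s',L^2)$ to the point $p=(s',L^2+L)$. So $u^{-1}t$ fixes $p$, and by (1) it fixes $p_k=pt^{nk}$ for every $k\in\Z$.

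Let $J$ be the free abelian group with basis $\{\delta_k\}_{k\in\Z}$. Extend the action to $A\times\Z\times J$ by letting $v$ add $\delta_k$ over the point $p_k$, and making no other change to the $J$-coordinate. The only defining relation which involves $v$ says that $v$ commutes with $u^{-1}t$. It still holds, because $u^{-1}t$ fixes each $p_k$. We obtain a homomorphism from the stabilizer of $p$ to $J$ which sends $t^{nk}vt^{-nk}$ to $\delta_k$. It is onto, so the stabilizer is not finitely generated.
\end{proof}

\section{Proof of Theorem (\ref{t:sharp})}

\begin{lem}\label{l:realize}
There is a closed hyperbolic surface bundle $M=\HH/\Gamma$ with an epimorphism $\Gamma\to Q$ such that the composite $\omega:\Gamma\to Q\to Q/F=\Z$ is induced by the fibration.
\end{lem}

\begin{proof}
Identify $F$ with the fundamental group of a handlebody. Handle slides give an orientation-preserving homeomorphism $\phi$ which induces the outer class of $\alpha$. Choose meridians $a,b$ which fill the boundary. The Dehn twists $T_a$ and $T_b$ extend over the handlebody and induce the trivial outer automorphism. The map $\psi=T_aT_b^{-1}$ is pseudo-Anosov \cite{Th}.

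After replacing $\phi$ by $T_a\phi$ if necessary, $\phi$ does not take the attracting lamination of $\psi$ to the repelling one. For large $k$ the map $\psi^k\phi$ is then loxodromic on the curve graph \cite{MM}, and so is pseudo-Anosov. Let $M$ be the mapping torus of its restriction to the boundary. This is hyperbolic by Thurston's theorem \cite{Ot}.
\end{proof}

Fix this manifold $M$. Let $\Gamma$ act on $A\times\Z$ through $Q$, and let $p$ be a point as in (\ref{p:machine})(3). Its stabilizer $K\subset\Gamma$ is not finitely generated. Let $N$ be the cover corresponding to the stabilizer of the set $p\langle t^n\rangle$. The degree $d$ is the number of $\langle t^n\rangle$-orbits in $p\Gamma$, so
\begin{equation}\label{e:degree}
m!\le n\le d\le(m+2L+10)\,nL.
\end{equation}

We construct a circle-valued function on $N$ by perturbing the fibration. Let $\tau:\HH\to\R$ be a lift of the fibration of $M$, so that $\tau(\gamma x)=\tau(x)+\omega(\gamma)$. Choose a smooth, compactly supported function $\chi\ge0$ on $\HH$ whose translates by $\Gamma$ have sum $1$. Write $I(a,i)=i$ and define
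\[ \theta(x)=L\tau(x)+\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}x)\bigl(I(p\gamma)-L\omega(\gamma)\bigr). \]
If $p\gamma=pt^{nk}$ then $\theta(\gamma x)=\theta(x)+knL$. So $\theta$ descends to a map $N\to\R/nL\Z$, and the kernel of the induced map on $\pi_1$ is $K$.

Let $P\subset\HH$ consist of one lift of each tetrahedron of a triangulation of $M$. For $x\in P$ we have
\[ \theta(\gamma x)=I(p\gamma)+L\tau(x)+\sum_\eta\chi(\eta^{-1}x)\,k_\eta, \]
where
\[ k_\eta=I(p\gamma\eta)-I(p\gamma)-L\omega(\eta) \]
and $\eta$ runs over a fixed finite subset of $\Gamma$. The image of $\eta$ in $Q$ is $f_\eta t^{\omega(\eta)}$ for some $f_\eta\in F$, and $k_\eta$ is the amount by which $f_\eta$ changes $I$ at the point $p\gamma$. Let $C_0$ bound the lengths of the words $f_\eta$. It does not depend on $L$ or $m$. By (\ref{p:machine})(2) we always have $|k_\eta|\le2LC_0$. Moreover $|k_\eta|\le C_0$ unless $I(p\gamma)$ is within $3L^2+C_0$ of $nL\Z$.

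Since $d\tau$ is nowhere zero, we may fix $L$ so large that $\theta$ has no critical point in $\gamma P$ whenever all $|k_\eta|\le C_0$. From now on constants may depend on $L$ but not on $m$, and $m$ is large. On each translate $\gamma P$, the function $\theta$ is the integer $I(p\gamma)$ plus one of finitely many smooth functions. Consequently $\theta$ is $C$-Lipschitz, and its critical values lie in $[-C,C]$ modulo $nL$.

\begin{lem}\label{l:genus}
The Heegaard genus of $N$ is at most $Cm$.
\end{lem}

\begin{proof}
By Sard's theorem there is a coset of $\Z$ in $\R$ consisting of regular values of these finitely many functions and of their restrictions to all simplices. Choose an interval of bounded length, with endpoints in this coset, whose interior contains the critical values of $\theta$. Let $N'\subset N$ be its preimage. The closure $N''$ of $N-N'$ is the product of an interval with a possibly disconnected surface.

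At most $|A|$ points have a given value of $I$, so $N'$ meets at most $Cm$ tetrahedra. It meets them in only finitely many different ways. Hence $N'$ has a triangulation with at most $Cm$ tetrahedra.

Add to the 1-skeleton of this triangulation one vertical arc in each component of $N''$, with its ends at vertices. The exterior of the resulting graph meets $N'$ in a neighborhood of the dual graph. It meets $N''$ in products of punctured surfaces with an interval. These handlebodies are glued along discs, so the exterior is a handlebody. Its boundary is a Heegaard surface of genus at most $Cm$.
\end{proof}

\begin{lem}\label{l:nofiber}
Every fiber in $N$ has genus at least $n/C$.
\end{lem}

\begin{proof}
Let $S$ be the group of a fiber of genus $h$. By (\ref{l:short}), a least area representative of the fiber has diameter at most $Ch$. If $h$ is less than a small multiple of $n$, the Lipschitz map $\theta$ sends it to a proper arc of the circle $\R/nL\Z$. Then $S\subset K$. By (A), the group $K/S$ is a subgroup of $\Z$ or of the infinite dihedral group. So $K$ is finitely generated, a contradiction.
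\end{proof}

By (\ref{e:degree}) we have $m\le C\log d/\log\log d$ and $n\ge d/(Cm)$. Lemma (\ref{l:genus}) now gives the bound on the Heegaard genus. Lemma (\ref{l:nofiber}) shows that every fiber has genus at least $d/(Cm)$, which exceeds $d/\log d$ for large $m$. This completes the proof of Theorem (\ref{t:sharp}).\qed

\end{document}
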